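\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\KH}{K^{\mathrm H}}
\newcommand{\chiH}{\chi_{\mathrm H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Der}{Der}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The $K$-groups of H\"older admissible chain complexes}
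\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"uttemann and Kucerovsky defined the H\"older $K$-groups of a noetherian domain and showed that the group in degree $0$ maps onto the real numbers. We compute the groups in degrees $0$ and $1$, and we show that in characteristic zero every higher group has uncountable rank. In particular, the H\"older $K$-group of the integers in degree $n$ vanishes exactly when $n=1$.
\end{abstract}

\maketitle

\section*{Introduction}

The paper \cite{HK} attaches a real number $\chiH(C)$ to certain unbounded chain complexes $C$ over a noetherian domain $R$, by repeatedly averaging their signed Betti numbers. These complexes form a Waldhausen category, whose $K$-groups are written $\KH_n(R)$. The main theorem there says that $\chiH:\KH_0(R)\to\RR$ is surjective.

That leaves three questions open. Is $\chiH$ a complete invariant of classes in $\KH_0(R)$? How do the groups depend on $R$? Is any higher group nonzero?

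We show that the groups depend only on the fraction field. The group $\KH_0(R)$ is an explicit real vector space, the same for every $R$, and $\chiH$ has a kernel of dimension $2^{\aleph_0}$. The group $\KH_1(R)$ is zero. In characteristic zero, $\KH_n(R)$ has rank at least $2^{\aleph_0}$ for every $n\ge2$. We do not identify these last groups, and we do not decide whether they vanish in positive characteristic.

The last result is the difficult one, and it rests on a count of parameters. By Grayson's presentation of the higher $K$-groups \cite{G1} and a criterion for equality in $K_0$ \cite[Lemma 4.1]{G2}, each class and each relation between classes is given by finitely many matrices. A class given by matrices of size $b$ depends on $O(b^2)$ parameters. Goldman's symplectic form \cite{Go} supplies classes that need that many, so a sum of many such classes cannot be written with small matrices. This persists after the parameters are specialized to suitable rational numbers, provided the size of the relation is bounded too. Kasprowski and Winges \cite{KW} earlier used bounds on binary complexes to study $K$-theory of infinite products; they bound lengths, whereas we bound dimensions.

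\section{Basic constructions}

Sequences are indexed by the integers $j\ge0$. For a real sequence $a$ we put
\[
(Ma)_j=\frac{a_0+\dots+a_j}{j+1},\qquad (\sigma a)_j=a_{j-1},\qquad (\sigma a)_0=0 .
\]
If $M^ra$ converges for some $r$, then $a$ is \emph{H\"older convergent}, and the limit is its \emph{H\"older limit}.

Let $R$ be a commutative noetherian domain with fraction field $k$. Chain complexes are concentrated in degrees $j\ge0$, and $b_j(C)=\rank H_jC$.

\begin{definition}[{\cite[Section 2]{HK}}]
A complex $C$ of $R$-modules with finitely generated homology modules is \emph{admissible} if the sequence $(-1)^jb_j(C)$ is H\"older convergent and the sequence $b_j(C)/(j+1)$ has H\"older limit $0$. The H\"older limit of the first sequence is $\chiH(C)$.
\end{definition}

The groups $\KH_n(R)$ are the Waldhausen $K$-groups of the admissible complexes, with injections as cofibrations and quasi-isomorphisms as weak equivalences. By \cite[Section 6]{HK}, they are also the $K$-groups of the full subcategory $\cC(R)$ of admissible complexes whose terms are finitely generated. We work with $\cC(R)$.

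\begin{definition}
A real sequence $a$ is \emph{thin} if $\sum_{j<N}|a_j|=o(N^2)$. Let $\cT$ be the group of thin integer sequences. Let $\cS$ be the group of integer sequences $s$ such that $s-\sigma s$ is thin and $s_j/(j+1)$ is H\"older convergent.
\end{definition}

\begin{lemma}\label{thin}
Let $a$ be a real sequence and let $c_j=|a_j|/(j+1)$. The following are equivalent: $a$ is thin; $Mc$ tends to $0$; $c$ has H\"older limit $0$. In particular, $\cT\subseteq\cS$.
\end{lemma}

\begin{proof}
For any nonnegative sequence $e$ and $N\le j<2N$ we have $(Me)_j\ge\frac12(Me)_{N-1}$. Hence $(M^2e)_{2N-1}\ge\frac14(Me)_{N-1}$, and $M^2e\to0$ implies $Me\to0$. By descending induction on $r$, the last two conditions are equivalent.

If $Mc\to0$, then $\sum_{j<N}|a_j|\le N\sum_{j<N}c_j=o(N^2)$. Conversely, if $a$ is thin, then the sum of the $c_j$ with $2^i\le j+1<2^{i+1}$ is $o(2^i)$. Adding these sums gives $\sum_{j<N}c_j=o(N)$.
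\end{proof}

For a complex $C$ let $s(C)$ be the sequence of partial Euler characteristics,
\[
s(C)_j=\sum_{i\le j}(-1)^ib_i(C).
\]
Applying $M$ to the signed Betti numbers gives $s(C)_j/(j+1)$. Thus Lemma \ref{thin} shows that $C$ is admissible exactly when $s(C)\in\cS$.

We can now state the result. Its proof occupies the remaining sections.

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian domain with fraction field $k$.
\begin{enumerate}
\item The map $\KH_n(R)\to\KH_n(k)$ is an isomorphism for every $n\ge0$.
\item The assignment $[C]\mapsto s(C)$ is an isomorphism $\KH_0(R)\cong\cS/\cT$. This group is a real vector space, and $\chiH$ is a linear functional on it whose kernel has dimension $2^{\aleph_0}$.
\item $\KH_1(R)=0$.
\item If $R$ has characteristic zero and $n\ge2$, then $\KH_n(R)$ has rank at least $2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
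The group $\KH_1(\ZZ)$ is zero, and $\KH_n(\ZZ)$ has rank $2^{\aleph_0}$ for every other $n\ge0$.
\end{corollary}

\begin{proof}
Only the upper bound on the rank remains to be checked. It holds because $\cC(\ZZ)$ is equivalent to a category with $2^{\aleph_0}$ arrows.
\end{proof}

\section{The exact sequence}

Let $\cD(R)$ be the category of complexes of finitely generated $R$-modules whose Betti numbers form a thin sequence. We give it the same cofibrations and weak equivalences as $\cC(R)$. It is closed under cokernels of injections and under extensions, by the long exact homology sequence.

Mapping cylinders provide a cylinder functor on $\cD(R)$ and on the subcategories considered below. The quasi-isomorphisms satisfy the cylinder, saturation and extension axioms, and so do the maps that become quasi-isomorphisms over $k$. These are the standing hypotheses of Waldhausen's fibration theorem \cite[1.6.4]{W} and approximation theorem \cite[1.6.7]{W}.

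\begin{lemma}\label{fraction}
The map $K_n\cD(R)\to K_n\cD(k)$ is an isomorphism for every $n\ge0$.
\end{lemma}

\begin{proof}
Let $v$ be the class of maps in $\cD(R)$ that become quasi-isomorphisms over $k$. The $v$-acyclic objects are the complexes with torsion homology. On them we have the exact endofunctor $T$ given by $TC=\bigoplus_{i\ge0}\sigma^{2i}C$, a finite sum in each degree. We have $T\cong1\oplus\sigma^2T$, and $\sigma^2$ induces the identity on $K$-groups \cite[1.6.2]{W}. So the $K$-groups of the $v$-acyclic objects vanish. By the fibration theorem, we may replace the quasi-isomorphisms of $\cD(R)$ by $v$.

Now apply the approximation theorem to $-\otimes k$. This functor reflects weak equivalences by the definition of $v$. Let $f:C\otimes k\to D$ be a map in $\cD(k)$. Choose finitely generated submodules $P_j\subseteq D_j$ that contain the image of $C_j$ and span $D_j$ over $k$, and put $D'_j=P_j+dP_{j+1}$. Then $D'$ is an object of $\cD(R)$ with $D'\otimes k=D$. The inclusion of $C$ in the mapping cylinder of $C\to D'$ gives the required factorization of $f$.
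\end{proof}

\begin{definition}
Let $\cE$ be the abelian category of complexes $C$ of finite dimensional $k$-vector spaces for which the sequence $\dim C_j$ is thin. Let $\cG\subseteq\cE$ consist of the complexes with zero differential.
\end{definition}

The category $\cG$ is semisimple, the shift $\sigma$ is an exact endofunctor of it, and dimension identifies $K_0\cG$ with $\cT$.

\begin{lemma}\label{exact}
For every $n\ge0$, the sequence
\[
K_n\cG\xrightarrow{\ 1+\sigma\ }K_n\cG\longrightarrow K_n\cD(k)
\]
is exact. The second map is surjective for $n=0$ and $n=1$.
\end{lemma}

\begin{proof}
First we check that $\cE$, with quasi-isomorphisms as weak equivalences, has the same $K$-groups as $\cD(k)$. Let $f:C\to D$ be a map with $C\in\cE$ and $D\in\cD(k)$. The homology $H$ of $D$ lies in $\cG$, and there are inverse homotopy equivalences $p:D\to H$ and $i:H\to D$. The mapping cylinder of $pf$ lies in $\cE$. A homotopy between $f$ and $ipf$ gives a quasi-isomorphism from this cylinder to $D$ extending $f$. Hence the approximation theorem applies.

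Let $\cE^q$ be the exact category of acyclic objects of $\cE$. The fibration theorem gives a long exact sequence
\[
\dots\to K_n\cE^q\to K_n\cE\to K_n\cD(k)\to K_{n-1}\cE^q\to\dots\to K_0\cD(k)\to0,
\]
where $K_n\cE$ now refers to the abelian category $\cE$. For $C\in\cE$, both the complex of cycles $ZC$ and the quotient $C/ZC$ lie in $\cG$. So d\'evissage \cite[Section 5, Theorem 4]{Q} identifies $K_n\cE$ with $K_n\cG$.

The functor $Z:\cE^q\to\cG$ is exact, and there is a natural exact sequence
\[
0\to ZC\to C\to\sigma ZC\to0\qquad(C\in\cE^q).
\]
By additivity, the map $K_n\cE^q\to K_n\cG$ in the long exact sequence is $(1+\sigma)Z_*$. The functor $V\mapsto\Cone(1_V)$ is a section of $Z$, so $Z_*$ is surjective. This proves exactness.

Every $C\in\cE^q$ is isomorphic to $\Cone(1_{ZC})$, so $Z_*$ is bijective on $K_0$. Since $1+\sigma$ is injective on $\cT$, the map $K_0\cE^q\to K_0\cG$ is injective. This gives surjectivity for $n=1$, and the case $n=0$ is the end of the long exact sequence.
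\end{proof}

\section{Proof of the theorem, part 0}

\begin{lemma}\label{cofinal}
The map $\KH_n(R)\to K_n\cD(R)$ is an isomorphism for $n\ge1$. The assignment $[C]\mapsto s(C)$ is an isomorphism $\KH_0(R)\cong\cS/\cT$.
\end{lemma}

\begin{proof}
By Lemmas \ref{fraction} and \ref{exact}, Betti numbers identify $K_0\cD(R)$ with $\cT/(1+\sigma)\cT$. Send $a\in\cT$ to the sequence $s$ with $s_j=\sum_{i\le j}(-1)^ia_i$. This identifies $\cT$ with the group $\cS'$ of integer sequences $s$ for which $s-\sigma s$ is thin. It sends $(1+\sigma)r$ to the sequence $(-1)^jr_j$. Therefore $K_0\cD(R)\cong\cS'/\cT$.

The objects of $\cC(R)$ are exactly the objects of $\cD(R)$ whose classes lie in the subgroup $\cS/\cT$. Thomason's cofinality theorem \cite[1.10.1]{TT} says that, in a Waldhausen category with a cylinder functor satisfying the cylinder axiom, the subcategory defined by a subgroup of $K_0$ has that subgroup as its $K_0$ and has the same higher $K$-groups. Both assertions follow.
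\end{proof}

We will twice use an \emph{almost disjoint family}: a family of $2^{\aleph_0}$ infinite sets of integers, any two of which have finite intersection. Every infinite set of integers contains such a family.

\begin{lemma}\label{kernel}
The group $\cS/\cT$ is a real vector space, on which $\chiH$ is linear with kernel of dimension $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Bounded sequences are thin. Hence $(\lambda s)_j=\lfloor\lambda s_j\rfloor$ defines a real vector space structure on $\cS/\cT$, and the H\"older limit of $s_j/(j+1)$ is linear for it. The dimension is at most $2^{\aleph_0}$.

For $m\ge2$ put $L=4^m$, and define $s_j$ on the block $L\le j<4L$ as follows. Start at $s_L=0$. Take $2^m$ steps of $+2^m$, then $2^{m+1}$ steps of $-2^m$, then $2^m$ steps of $+2^m$, and repeat. The period $2^{m+2}$ divides $3L$, so the sequence returns to $0$ at the start of the next block.

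The differences of $s$ are $O(\sqrt j)$, so they form a thin sequence. The sum of $s_j$ over an initial segment of the block lies between $0$ and $2^mL$. By Abel summation, the sum of $s_j/(j+1)$ over such a segment lies between $0$ and $2^m$. Finally, the sum of $|s_j|$ over the whole block is $3L^2/2$.

For a set $I$ of integers $m\ge2$, let $s^I$ agree with $s$ on the blocks with $m\in I$ and vanish elsewhere. The estimates above give $\sum_{j<N}s^I_j/(j+1)=O(\sqrt N)$, so $s^I$ lies in $\cS$ and is killed by $\chiH$. Let $I$ run over an almost disjoint family. A nontrivial linear combination of the $s^I$ agrees on infinitely many blocks with a fixed nonzero multiple of $s$, so it is not thin.
\end{proof}

\section{Proof of the theorem, part 1}

\begin{lemma}\label{K1}
$K_1\cD(k)=0$.
\end{lemma}

\begin{proof}
Exact sequences in $\cG$ split, so $K_1\cG$ is generated by classes of automorphisms. Every element is the class of one automorphism $g=(g_j)$ of an object $V$. Consider the homomorphism
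\[
K_1\cG\to\prod_{j\ge0}k^\times,\qquad [g]\mapsto(\det g_j)_j .
\]
It is surjective, since the constant sequence $1$ is thin.

Suppose that every $\det g_j$ is $1$. After adding an identity map we may assume $\dim V_j\ge3$ for all $j$. Over any field, a matrix of determinant $1$ and size at least $3$ is a commutator of two invertible matrices of that size \cite{Th}. So $g$ is a commutator in the automorphism group of $V$, and $[g]=0$.

Thus $K_1\cG\cong\prod_jk^\times$. The operator $1+\sigma$ is bijective on this product, because the equations $y_jy_{j-1}=x_j$, with $y_{-1}=1$, can be solved uniquely by recursion. Lemma \ref{exact} finishes the proof.
\end{proof}

\section{Facts about binary multicomplexes}

Fix $n\ge2$, and let $\cN$ be an idempotent complete exact category. By a \emph{multicomplex} in $\cN$ we mean a $\ZZ^n$-graded object with finite support, together with two differentials $d_i,d'_i$ in each direction $i$. Each differential must make every line in its direction an exact sequence, and differentials in different directions must commute. The multicomplex is \emph{diagonal in direction $i$} if $d_i=d'_i$. Multicomplexes form an exact category $B^n\cN$.

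Grayson's theorem \cite[Section 7]{G1} gives an isomorphism, natural in $\cN$, between $K_n\cN$ and the quotient of $K_0B^n\cN$ by the classes of multicomplexes that are diagonal in some direction. In particular, each element of $K_n\cN$ can be written as $[Y^+]-[Y^-]$.

\begin{definition}
A \emph{certificate} for a pair $(P,P')$ of multicomplexes consists of the following data:
\begin{itemize}
\item multicomplexes $D_i$ and $D'_i$, diagonal in direction $i$, for $1\le i\le n$;
\item multicomplexes $V^0,V^1,V^2$;
\item two exact sequences
\[
0\to P\oplus\bigoplus_iD_i\oplus V^0\to V^1\to V^2\to0,
\]
\[
0\to P'\oplus\bigoplus_iD'_i\oplus V^0\to V^1\to V^2\to0 .
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{certificate}
The classes of $P$ and $P'$ in $K_n\cN$ agree if and only if the pair $(P,P')$ has a certificate.
\end{lemma}

\begin{proof}
By Grayson's theorem, the classes agree exactly when $P\oplus\bigoplus D_i$ and $P'\oplus\bigoplus D'_i$ have the same class in $K_0B^n\cN$ for some diagonal $D_i$ and $D'_i$. Now use the following criterion, proved in \cite[Lemma 4.1]{G2} and attributed there to Swan. Two objects $A,A'$ of an exact category have the same class in $K_0$ exactly when there are objects $V^0,V^1,V^2$ such that both $A\oplus V^0$ and $A'\oplus V^0$ admit admissible monomorphisms to $V^1$ with cokernel $V^2$.
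\end{proof}

The \emph{dimension} of a multicomplex of vector spaces is the sum of the dimensions of its terms. A multicomplex in $\cG$ is the same as a sequence of multicomplexes of $k$-vector spaces, all supported in one finite subset of $\ZZ^n$, whose dimensions form a thin sequence. A certificate in $\cG$ gives a certificate in each degree $j$.

\section{Facts about differential forms}

In this section $E$ is a field of characteristic zero and $\Omega^*_E=\Omega^*_{E/\QQ}$.

For $\theta\in\Omega^n_E$, the \emph{support} of $\theta$ is the smallest subspace $W\subseteq\Omega^1_E$ with $\theta\in\Lambda^nW$. It contains every contraction of $\theta$ with $n-1$ derivations. We write $w(\theta)$ for its dimension. This number is unchanged by a field extension $E'/E$, since $\Omega^1_E\otimes_EE'\to\Omega^1_{E'}$ is injective.

The function $u(g)=dg\,g^{-1}$ is a $1$-cocycle on $GL_b(E)$ with values in $M_b(\Omega^1_E)$, on which the group acts by conjugation. The trace of its $n$-th cup power is a class
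\[
\tr(u^n)\in H^n(GL_b(E);\Omega^n_E)
\]
with trivial coefficients. This class is compatible with stabilization and additive under block sums. It therefore defines a map
\[
\tau:H_n(GL(E);\QQ)\to\Omega^n_E
\]
that kills \emph{decomposables}, meaning sums of Pontryagin products of classes of positive degree. We also write $\tau$ for its composite with the Hurewicz map from $K_nE$. This is a form of the Dennis trace, and it is natural in $E$.

\begin{lemma}\label{upper}
Let $y\in K_nE$ be an integer combination of the classes of four multicomplexes, each of dimension at most $L$. Then $w(\tau y)\le8nL^2$.
\end{lemma}

\begin{proof}
Choose bases. Each multicomplex has $2n$ differentials, with at most $L^2$ matrix entries each. All four are therefore defined over a subfield $E_0$ generated by at most $8nL^2$ elements. Exactness descends to $E_0$, so $y$ comes from $K_nE_0$. The support of $\tau y$ lies in $\Omega^1_{E_0}\otimes_{E_0}E$.
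\end{proof}

Next we construct classes for which a bound of this order is attained. Let $\Sigma$ be a closed oriented surface of genus $2$, with fundamental group $\pi$. Put $\Gamma=\pi\times\ZZ^{n-2}$, and let $[\Gamma]\in H_n(\Gamma;\ZZ)$ be the fundamental class.

A representation $\rho_0:\pi\to GL_b(E)$ and elements $t_1,\dots,t_{n-2}\in E^\times$ define a representation $\rho$ of $\Gamma$, with the $i$-th generator of $\ZZ^{n-2}$ acting by the scalar $t_i$. Let $\rho_*:K_n(\QQ\Gamma)\to K_nE$ be induced by the functor $P\mapsto P\otimes_{\QQ\Gamma}E^b$. Put
\[
\omega(\rho_0)=\langle\rho_0^*\tr(u^2),[\Sigma]\rangle\in\Omega^2_E .
\]

\begin{lemma}\label{universal}
There are a class $\xi\in K_n(\QQ\Gamma)$ and a nonzero rational number $c$ such that, for every $E$, $b$ and $\rho$ as above,
\[
\tau(\rho_*\xi)=c\,\omega(\rho_0)\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_{n-2}}{t_{n-2}} .
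\]
\end{lemma}

\begin{proof}
The space $BGL(\QQ\Gamma)^+$ is a connected infinite loop space. By the Milnor--Moore theorem \cite[Appendix]{MM}, its rational homology in degree $n$ is the sum of the decomposables and the Hurewicz image of $K_n(\QQ\Gamma)\otimes\QQ$. Map $[\Gamma]$ into this homology by the inclusion $\Gamma\subseteq GL_1(\QQ\Gamma)$. We obtain $\xi\in K_n(\QQ\Gamma)$ and an integer $N\ge1$ such that the Hurewicz image of $\xi$ is $N[\Gamma]$ modulo decomposables. Since $\rho$ respects block sums,
\[
\tau(\rho_*\xi)=N\langle\rho^*\tr(u^n),[\Gamma]\rangle .
\]

We have $\rho^*u=u_0+\lambda$. Here $u_0=\rho_0^*u$ is pulled back from $\pi$, and $\lambda=\sum_ie_i\,dt_i/t_i$ is scalar, where the $e_i$ are the standard generators of $H^1(\ZZ^{n-2};\ZZ)$. Each summand has cohomological degree $1$ and form degree $1$, so the two signs cancel and they commute. Also $u_0^3=0$ and $\lambda^{n-1}=0$. Hence
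\[
(u_0+\lambda)^n=\binom n2u_0^2\,\lambda^{n-2},
\]
and the formula holds with $c=\pm N\,n!/2$.
\end{proof}

Let $V_b$ be the variety $\Hom(\pi,GL_b)$ over $\QQ$. By the main theorem of \cite{RBC}, it is absolutely irreducible and rational over $\QQ$. The following is Goldman's computation \cite{Go}, carried out at the generic point.

\begin{lemma}\label{goldman}
Let $F$ be the function field of $V_b$, and let $\rho_0:\pi\to GL_b(F)$ be the generic representation. Then $w(\omega(\rho_0))=2b^2+2$.
\end{lemma}

\begin{proof}
The group $\pi$ maps onto a free group of rank $2$, so it has absolutely irreducible representations of dimension $b$. That condition is open, so $\rho_0$ is absolutely irreducible. Let $\pi$ act on $\mathfrak g=M_b(F)$ by conjugation. Then $H^0(\pi;\mathfrak g)$ has dimension $1$. By Poincar\'e duality for the trace form, so does $H^2(\pi;\mathfrak g)$. The Euler characteristic is $-2b^2$, so $\dim H^1(\pi;\mathfrak g)=2b^2+2$.

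The relator of $\pi$ defines a map $GL_b^4\to SL_b$. Its differential at $\rho_0$, viewed as a map to $\mathfrak g$, has kernel $Z^1(\pi;\mathfrak g)$ and cokernel $H^2(\pi;\mathfrak g)$. So the differential maps onto $\mathfrak{sl}_b(F)$. The representation scheme is therefore smooth at $\rho_0$, and $\dim Z^1(\pi;\mathfrak g)=\dim V_b$.

It follows that the map
\[
\Der(F)\to Z^1(\pi;\mathfrak g),\qquad\delta\mapsto u_\delta=\delta(\rho_0)\rho_0^{-1},
\]
is an isomorphism: it is injective because the entries of $\rho_0$ generate $F$, and the dimensions agree. Under this isomorphism,
\[
\omega(\rho_0)(\delta,\delta')=2\langle\tr(u_\delta\cup u_{\delta'}),[\Sigma]\rangle .
\]
By Poincar\'e duality, the right side is a nondegenerate pairing on $H^1(\pi;\mathfrak g)$. So $\omega(\rho_0)$ has rank $2b^2+2$, and the rank of a $2$-form is the dimension of its support.
\end{proof}

\section{Proof of the theorem, part 2}

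Assume now that $k$ has characteristic zero, and keep $n\ge2$ fixed. Write the class of Lemma \ref{universal} as $\xi=[X^+]-[X^-]$, where $X^\pm$ are multicomplexes of finitely generated projective $\QQ\Gamma$-modules. There is a constant $\kappa$ such that $X^\pm\otimes_{\QQ\Gamma}E^b$ has dimension at most $\kappa b$, for every representation of $\Gamma$ on $E^b$.

For $m\ge1$ put
\[
L=4^m,\qquad b=3^m .
\]
Consider the product of $L$ copies of $V_b\times\mathbb G_{\mathrm m}^{n-2}$, indexed by the integers $j$ with $2L\le j<3L$. The $j$-th factor gives a representation of $\Gamma$ over the coordinate ring. Tensoring $X^\pm$ with it gives multicomplexes $X_j^\pm$ of vector bundles. Let $U_m$ be a nonempty affine open subset of the product on which all their terms are free. It is an integral variety, and its rational points are dense.

For a point $p\in U_m(E)$ with values in a field $E$, write $X_j^\pm(p)$ for the fibres at $p$. For the other $j$ with $L\le j<4L$, put $X_j^\pm(p)=0$.

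\begin{definition}\label{compression}
A \emph{compression} of $p\in U_m(E)$ consists of the following data:
\begin{itemize}
\item integers $a,j_1,j_2$ with $1\le a\le m$, $L\le j_1<2L$ and $3L\le j_2<4L$;
\item multicomplexes $Y_j^+$ and $Y_j^-$ of $E$-vector spaces, for $j_1\le j\le j_2$;
\item for each $j$ with $j_1<j\le j_2$, a certificate for the pair
\[
\bigl(X_j^+(p)^{\oplus a}\oplus Y_j^-\oplus Y_{j-1}^-,\ \ X_j^-(p)^{\oplus a}\oplus Y_j^+\oplus Y_{j-1}^+\bigr).
\]
\end{itemize}
We impose two bounds. Each $Y_j^\pm$, and each multicomplex supplied by a certificate, must be supported in $[-L,L]^n$ and have dimension at most $L^2$. The four multicomplexes $Y_{j_1}^\pm$ and $Y_{j_2}^\pm$ must each have dimension at most $L$.
\end{definition}

\begin{lemma}\label{generic}
If $m$ is sufficiently large, the generic point of $U_m$ has no compression over any extension $E$ of its function field.
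\end{lemma}

\begin{proof}
Suppose that $p$ is the generic point and has a compression over $E$. In $K_nE$ put $x_j=[X_j^+(p)]-[X_j^-(p)]$ and $y_j=[Y_j^+]-[Y_j^-]$. By Lemma \ref{certificate}, $ax_j=y_j+y_{j-1}$ for $j_1<j\le j_2$. Taking the alternating sum gives
\[
a\sum_{2L\le j<3L}(-1)^jx_j=(-1)^{j_2}y_{j_2}-(-1)^{j_1}y_{j_1}.
\]
Let $\theta$ be the image of this element under $\tau$. Lemma \ref{upper}, applied to the right side, gives $w(\theta)\le8nL^2$.

By Lemma \ref{universal}, applied to the left side, $\theta$ is the base change of the form
\[
ac\sum_{2L\le j<3L}(-1)^j\,\omega_j\wedge\frac{dt_{j,1}}{t_{j,1}}\wedge\dots\wedge\frac{dt_{j,n-2}}{t_{j,n-2}}
\]
on $U_m$. Here $\omega_j$ is the form of Lemma \ref{goldman} on the $j$-th copy of $V_b$, and the $t_{j,i}$ are the coordinates on the $j$-th torus.

Contract this form with $\partial/\partial t_{j,1},\dots,\partial/\partial t_{j,n-2}$ and with a derivation $\delta$ along the $j$-th copy of $V_b$. The result is a nonzero scalar times the contraction of $\omega_j$ with $\delta$. Hence the support of the form contains the supports of all the $\omega_j$. These come from different factors, so their sum is direct. Lemma \ref{goldman} now gives $w(\theta)\ge2Lb^2$.

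We have shown that $2\cdot36^m\le8n\cdot16^m$, which is false for large $m$.
\end{proof}

\begin{corollary}\label{special}
If $m$ is sufficiently large, there is a point $p_m\in U_m(\QQ)$ that has no compression over any field of characteristic zero.
\end{corollary}

\begin{proof}
There are finitely many choices for $a,j_1,j_2$ and for the dimensions of all the terms in a compression. Once these are fixed and bases are chosen, the remaining data are finitely many matrices. They are subject to polynomial equations, with coefficients in the coordinate ring of $U_m$, and to exactness conditions, which are conditions on ranks.

So there is a scheme $W_m$ of finite type over $U_m$ such that $p\in U_m(E)$ has a compression over $E$ exactly when it lifts to $W_m(E)$. By Lemma \ref{generic}, the image of $W_m$ omits the generic point. The image is constructible, so it lies in a proper closed subset of $U_m$. Choose a rational point $p_m$ outside that subset.
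\end{proof}

\begin{lemma}\label{rank}
The cokernel of $1+\sigma$ on $K_n\cG$ has rank at least $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Let $I$ be a set of integers $m$ for which Corollary \ref{special} holds. Define sequences $X_I^\pm$ of multicomplexes of $k$-vector spaces as follows. If $m\in I$ and $4^m\le j<4^{m+1}$, the $j$-th member is $X_j^\pm(p_m)\otimes_\QQ k$. All other members are zero.

The members are supported in the support of $X^\pm$. Those belonging to one $m$ have dimensions adding up to at most $\kappa Lb=\kappa\cdot12^m$, and $12^m=o(L^2)$. So their dimensions form a thin sequence, and $X_I^\pm$ are multicomplexes in $\cG$. Put
\[
x_I=[X_I^+]-[X_I^-]\in K_n\cG .
\]

Let $I$ run over an almost disjoint family. We claim that the $x_I$ are linearly independent modulo the image of $1+\sigma$. Suppose instead that
\[
\sum_Ia_Ix_I=(1+\sigma)\bigl([Y^+]-[Y^-]\bigr),
\]
where the sum is finite and some integer coefficient $a=a_{I_0}$ is nonzero. Changing all signs if necessary, we may assume $a>0$.

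Write the left side as $[P^+]-[P^-]$ by forming direct sums of copies of the $X_I^\pm$. Infinitely many $m\in I_0$ belong to none of the other sets occurring in the sum. For these $m$ we have
\[
P_j^\pm=\bigl(X_j^\pm(p_m)\otimes_\QQ k\bigr)^{\oplus a}\qquad(L\le j<4L).
\]

By Lemma \ref{certificate}, there is a certificate in $\cG$ for the pair
\[
\bigl(P^+\oplus Y^-\oplus\sigma Y^-,\ \ P^-\oplus Y^+\oplus\sigma Y^+\bigr).
\]
Let $c_j$ be the sum of the dimensions, in degree $j$, of $Y^+$, $Y^-$, and all the multicomplexes supplied by this certificate. The sequence $c$ is thin. Choose $m$ as in the previous paragraph, so large that $m\ge a$, that all these multicomplexes are supported in $[-L,L]^n$, and that
\[
\sum_{j<4L}c_j\le L^2 .
\]
Then $c_j\le L^2$ for all $j<4L$. Each of the ranges $L\le j<2L$ and $3L\le j<4L$ has $L$ elements, so each contains an index with $c_j\le L$. Call these indices $j_1$ and $j_2$.

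The components of $Y^\pm$ in degrees $j_1\le j\le j_2$, together with the components of the certificate in degrees $j_1<j\le j_2$, form a compression of $p_m$ over $k$. This contradicts Corollary \ref{special}.
\end{proof}

\begin{remark}
The classes $x_I$ are defined over $\QQ$, where $\Omega^n_\QQ=0$. The forms do not detect their individual components. They serve only to exclude, generically, relations of bounded size. Characteristic zero is needed in Lemma \ref{generic}, because an inseparable extension $E$ could kill the forms.
\end{remark}

\section{Proof of the theorem, conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is Lemmas \ref{cofinal} and \ref{kernel}. It gives part (1) for $n=0$, since $s(C)=s(C\otimes k)$. For $n\ge1$, Lemmas \ref{cofinal} and \ref{fraction} identify both $\KH_n(R)$ and $\KH_n(k)$ with $K_n\cD(k)$, which completes part (1). Part (3) is then Lemma \ref{K1}. Finally, Lemma \ref{exact} embeds $\coker(1+\sigma)$ in $K_n\cD(k)$, so part (4) follows from Lemma \ref{rank}.
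\end{proof}

\end{document}
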